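# Exact Hall transports from Taub-NUT AdS black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the full Dirac-Born-Infeld (DBI) equations for charge transport on Taub-NUT AdS₄. The NUT parameter $n$ rotates the charge density $\rho$ and the magnetic field $B$ into each other along the radial direction. This gives the linear DC Ohmic and Hall conductivities in closed form for all $n$, $\rho$, $B$ and temperatures. They are independent of the Misner string, and the Hall conductivity survives at $B=0$. They replace the formulas of Khan, Rathi and Roychowdhury, whose ansatz omits this rotation and does not solve the field equations. We then treat uniform electric fields to all orders, namely a DC field for the planar horizon and a rotating field for the spherical one. We obtain exact relations for the nonlinear conductivities and prove that the steady states exist in explicit ranges, which include arbitrarily strong electric fields.

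## 1 Introduction and motivation

The probe brane method of Karch and O'Bannon [1, 2] gives the conductivity of strongly coupled charge carriers in finite electric and magnetic fields. On a static planar black hole the charge density, the magnetic field and the currents are radially constant. They are related by an algebraic condition at an effective horizon. The formulas for a $2+1$ dimensional boundary, and their electric-magnetic duality, are given in [3].

Taub-NUT AdS black holes describe a medium with uniform vorticity [4]. Khan, Rathi and Roychowdhury applied the probe brane method to them, first without a magnetic field [5] and then with one [6]. The main result of [6] is a pair of Ohmic and Hall conductivities through relative order $E^2$. These vary with the distance from the Misner string, and the Hall conductivity vanishes at $B=0$.

That calculation treats $\rho$ and $B$ as radially constant, which is inconsistent with the field equations when $n\neq0$. The error is already present at zeroth order in $E$. Here we solve the complete equations and obtain two results.

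The first is the exact linear DC response on the spherical black hole of [6], for the electric field used there. It is given in (17). The second is the nonlinear response to uniform electric fields, given in Section 6. There the radial flow no longer decouples from the currents, so the existence of a steady state requires a proof.

Several ingredients are known. Born-Infeld duality is described in [7], and Born-Infeld dyons on NUT space-times were found in [8, 9]. The reduction of linear DC transport to the horizon is due to [10]. It was extended to probe branes in [11], and to Einstein-Maxwell-scalar black holes that may carry NUT charge in [12]. Rotating electric fields were used to reduce the DBI equations to ordinary differential equations in [13]. To our knowledge, the Taub-NUT conductivities and existence results below are new.

The paper is arranged as follows.

- Section 2 reviews the background and rewrites the DBI constitutive relations.
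- Section 3 derives the linear conductivities and compares them with [6].
- Sections 4 and 5 examine them at low and at finite magnetic field.
- Section 6 treats finite electric fields. The existence proofs are in Appendices A and B.
- Section 7 concludes.

## 2 A quick review of the background and the probe brane

### 2.1 Background and conductivities

We set the AdS radius, the brane tension and $2\pi\alpha'$ to one. The metric is

$$ds^2=-f\,(e^0)^2+\frac{dr^2}{f}+\Sigma\left[(e^1)^2+(e^2)^2\right],\qquad \Sigma=r^2+n^2,\qquad f=\frac{\Delta}{\Sigma},\tag{1}$$

$$\Delta=r^4+(k+6n^2)r^2-2mr-n^2(k+3n^2)=r\int_{r_h}^r\frac{\Sigma(s)\,(k+3\Sigma(s))}{s^2}\,ds .\tag{2}$$

Here $e^1,e^2$ is an orthonormal frame on the unit sphere ($k=1$) or on the plane ($k=0$), and

$$e^0=dt-2n(\cos\theta+\beta)\,d\phi\quad(k=1),\qquad e^0=dt+2n\,x^1dx^2\quad(k=0).$$

In both cases $de^0=2n\,e^1\wedge e^2$. The case $k=1$ is the metric of [6] with $z=1/r$, and $\beta=0,\pm1$ fixes the position of the Misner string. The case $k=0$ is its scaling limit $r_h,|n|\to\infty$ at fixed $n/r_h$.

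We take $n\ne0$ and $r_h>0$. By (2), $\Delta'>0$ for $r\ge r_h$. The temperature is $T=(k+3\Sigma_h)/4\pi r_h$, so that

$$r_h=\frac{2\pi}{3}\Big(T\pm\sqrt{T^2-T_{min}^2}\Big),\qquad T_{min}=\frac{\sqrt{3(k+3n^2)}}{2\pi}.\tag{3}$$

We also write $\nu=\Delta/\Sigma^2$.

The action is $-\int\sqrt{-\det(g+F)}\equiv-\int\sqrt{-g}\,W$, with $W>0$. Its equations are $dF=dG=0$, where $G$ is the dual field strength defined in (6) below. We decompose

$$\begin{aligned}F&=B\,e^1\wedge e^2+E\wedge e^0+dr\wedge(F_{r0}\,e^0+F_{ri}\,e^i),\\ G&=\rho\,e^1\wedge e^2+\star J\wedge e^0+dr\wedge(G_{r0}\,e^0+G_{ri}\,e^i),\end{aligned}\tag{4}$$

with $E=E_ie^i$, $J=J_ie^i$, $\star e^1=e^2$ and $\star e^2=-e^1$. As $r\to\infty$, the components $B,E,\rho,J$ become the magnetic field, electric field, charge density and current in the rest frame of the medium. The Ohmic and Hall conductivities are defined by the boundary relation

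$$J_i=\sigma E_i+\sigma_H\,\epsilon_{ij}E_j .\tag{5}$$

In the notation of [6], $\sigma=\sigma_{\phi\phi}$ and $\sigma_H=\sigma_{\theta\phi}$. In all formulas for the conductivities, $\rho,B,E$ without a subscript mean boundary values.

### 2.2 Constitutive relations

Introduce the three-vectors, with signature $(-++)$,

$$b^\mu=\Big(\frac B\Sigma,\frac{E_2}{\sqrt\Delta},-\frac{E_1}{\sqrt\Delta}\Big),\qquad j^\mu=\Big(\frac\rho\Sigma,\frac{J_1}{\sqrt\Delta},\frac{J_2}{\sqrt\Delta}\Big),\qquad u_\mu=\Big(F_{r0},\frac{fF_{r1}}{\sqrt\Delta},\frac{fF_{r2}}{\sqrt\Delta}\Big).$$

Let $\tilde u_\mu$ be built from $G$ as $u_\mu$ is built from $F$. Expanding the determinant gives

$$W^2=1-b^2+u^2-p^2,\qquad p=u\cdot b,$$

where $p$ is the invariant $\mathbf E\cdot\mathbf B$ of the bulk field. The dual field strength is

$$j=-\frac{\partial W}{\partial u}=\frac{p\,b-u}{W},\qquad \tilde u=-\frac{\partial W}{\partial b}=\frac{b+p\,u}{W}.\tag{6}$$

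Solving for the radial components gives

$$\begin{pmatrix}\tilde u\\u\end{pmatrix}=-S\varepsilon\begin{pmatrix}j\\b\end{pmatrix},\qquad S=\begin{pmatrix}(1+p^2)/W&p\\p&W\end{pmatrix},\qquad \varepsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\tag{7}$$

The matrix $S$ is positive and has unit determinant.

From (6) one finds $j\cdot b=-p(1-b^2)/W$ and $1-j^2=(1+p^2)(1-b^2)/W^2$. Define

$$q=\begin{pmatrix}\rho\\B\end{pmatrix},\qquad V=\begin{pmatrix}J_1&J_2\\E_2&-E_1\end{pmatrix},\qquad \Gamma=VV^T .$$

The scalar products then combine into one matrix identity,

$$N\equiv\Delta+\nu\,qq^T-\Gamma=D\,S,\qquad D=\frac{\Delta(1-b^2)}{W}.\tag{8}$$

A scalar in a matrix equation multiplies the unit matrix. We identify $q$ with $\rho+iB$, so that $\varepsilon$ acts as $i$. The entries of $N$ play the role of the three functions in the reality condition of [2].

The converse also holds. Suppose $N=DS$ for some real $D$ and some positive symmetric $S$ with $\det S=1$. Read off $W$ and $p$ from $S$, and define $u,\tilde u$ by (7). Inserting $j^2$, $j\cdot b$ and $b^2$ from $N=DS$ gives $u\cdot b=p$ and $u^2=W^2+p^2-1+b^2$. Hence (6) is satisfied.

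We require smoothness on the future horizon, that is, in the time coordinate $t+\bar r$ with $d\bar r=dr/f$. This means that the one-forms $(F_{ri}+E_i/f)e^i$ and $(G_{ri}+(\star J)_i/f)e^i$ are smooth there, as are $E$, $J$ and the remaining components. By (7), $fF_{ri}=-WJ_i+p\,\epsilon_{ij}E_j$. Therefore

$$J_i=\frac{E_i+p\,\epsilon_{ij}E_j}{W}\qquad\text{at }r=r_h .\tag{9}$$

## 3 Holographic Ohmic and Hall conductivity

### 3.1 The equilibrium state

Set $E=J=0$ and let the other components depend only on $r$. Since $de^0=2n\,e^1\wedge e^2$, the equations $dG=dF=0$ read $\rho'=2nG_{r0}$ and $B'=2nF_{r0}$. Using (7) and $u_0=-u^0$,

$$q'=\frac{2n}{\Sigma}\,S\varepsilon\,q .\tag{10}$$

From (8),

$$S=\frac{\Sigma^2+qq^T}{\Sigma\sqrt{\Sigma^2+|q|^2}},\qquad\text{so}\qquad q'=\frac{2in\,q}{\sqrt{\Sigma^2+|q|^2}}.\tag{11}$$

Thus $|q|$ is constant and $q$ undergoes a duality rotation. This is the probe version of the dyon of [8, 9]. The total angle between the horizon and the boundary is

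$$\Theta=\int_{r_h}^\infty\frac{2n\,dr}{\sqrt{(r^2+n^2)^2+\rho^2+B^2}}=\frac na\,\mathrm F\Big(2\arctan\frac a{r_h}\,\Big|\,\frac12-\frac{n^2}{2a^2}\Big),\tag{12}$$

where $a^4=n^4+\rho^2+B^2$ and $\mathrm F(\varphi|\mathsf m)=\int_0^\varphi(1-\mathsf m\sin^2s)^{-1/2}ds$. The horizon values are

$$\rho_h=\rho\cos\Theta+B\sin\Theta,\qquad B_h=B\cos\Theta-\rho\sin\Theta .\tag{13}$$

### 3.2 Linear response

Let $E$ be an $r$-independent one-form on the base, or on an open part of it, with $dE=d\star E=0$. The field of [6] is of this type. It is $E=E_0\,d\phi$ on the sphere without its poles.

Take $J$ of the form (5), with constant coefficients, and perturb by

$$\delta F=E\wedge e^0+dr\wedge F_{ri}\,e^i,\qquad \delta G=\star J\wedge e^0+dr\wedge G_{ri}\,e^i .\tag{14}$$

The background vectors $b,u$ are purely temporal and their perturbations are purely spatial. Hence $W$ and $p$ do not change at first order, and (7) gives

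$$fF_{ri}=-WJ_i+p\,\epsilon_{ij}E_j,\qquad fG_{ri}=\frac{1+p^2}{W}\,\epsilon_{ij}E_j-p\,J_i .\tag{15}$$

By (11), the background values are

$$W=\frac{\Sigma^2+B(r)^2}{\Sigma\sqrt{\Sigma^2+|q|^2}},\qquad p=\frac{\rho(r)B(r)}{\Sigma\sqrt{\Sigma^2+|q|^2}}.\tag{16}$$

The one-forms in (15) are combinations of $E$ and $\star E$ with $r$-dependent coefficients, so the last terms in (14) are closed. The first terms are closed too, because $E\wedge de^0$ is a three-form on a two-dimensional base. Thus (14) solves all the linearised equations, including the angular ones.

Regularity of $\delta F$ is the condition (9). It also gives $fG_{ri}=-(\star J)_i$ at $r_h$, so $\delta G$ is regular. Since $E$ and $J$ do not depend on $r$, (9) fixes the boundary response.

**Result 1.** For all $n,\rho,B,r_h$, and for $k=0,1$, the linear DC conductivities are

$$\boxed{\ \sigma=\frac{\Sigma_h\sqrt{\Sigma_h^2+\rho^2+B^2}}{\Sigma_h^2+(B\cos\Theta-\rho\sin\Theta)^2},\qquad \sigma_H=\frac{(\rho\cos\Theta+B\sin\Theta)(B\cos\Theta-\rho\sin\Theta)}{\Sigma_h^2+(B\cos\Theta-\rho\sin\Theta)^2}\ }\tag{17}$$

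with $\Sigma_h=r_h^2+n^2$ and $\Theta$ given by (12).

For $E=E_0d\phi$, the Hall current through every circle of latitude is $2\pi\sigma_HE_0$. This value does not depend on the ansatz (14). Consider any $t$-independent linearised solution that is regular on the future horizon. The one-forms $\iota_t\delta F$ and $\iota_t\delta G$ are closed. Suppose $-\iota_t\delta F=E_0d\phi+d\Phi$ with $\Phi$ bounded, so that there are no voltage sources at the poles.

On the horizon, (9) holds with constant coefficients, and $d\star J=0$. Hence $\Phi$ is harmonic there. A bounded harmonic function on the punctured sphere is constant. So $\iota_t\delta G$ agrees with (14) on the horizon, and the difference of the two closed forms is exact in the bulk. The boundary currents therefore differ at most by a magnetisation current, which has no flux through a closed curve.

### 3.3 Comparison with earlier results

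At $n=0$, (17) reduces to the known linear response [2, 3]. It also obeys the Onsager relation $\sigma_H(-B,-n)=-\sigma_H(B,n)$.

The $E\to0$ limit of the formulas in [6] is (17) with $\Theta$ set to zero. In that limit $B$ is also replaced by $B/\sin\theta$, because [6] takes $F_{\theta\phi}$ constant. At $B=0$ the two calculations have the same boundary data, and they disagree.

The reason is as follows. Reference [6] takes $A_t=A_t(z)$ and $A_\phi=-Et+H(z)$. At $E=0$ its radial equation for $H$ gives

$$|H'|=|2n(\cos\theta+\beta)A_t'| .$$

Two functions of $z$ alone cannot satisfy this unless $nA_t'=0$. If $H$ is allowed to depend on $\theta$, then $F_{\theta\phi}$ depends on $z$. This is the running described by (10).

The absence of $\beta$ in (17) has a general explanation. The map $t\to t+\text{const}\cdot\phi$ changes $\beta$ and carries $t$-independent field strengths into each other. It preserves $\rho,B,E,J$ as defined in (4). In the reality conditions of [6], $\beta$ enters only through the combination $J^t+e^0_\phi J^\phi$ of coordinate components, up to a sign convention. This combination is our $\rho$. The dependence on the Misner string arises because [6] holds $J^t$ fixed instead.

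## 4 Hall transports at low magnetic field

At $B=0$, (17) gives

$$\sigma=\frac{\Sigma_h\sqrt{\Sigma_h^2+\rho^2}}{\Sigma_h^2+\rho^2\sin^2\Theta},\qquad \sigma_H=-\frac{\rho^2\sin\Theta\cos\Theta}{\Sigma_h^2+\rho^2\sin^2\Theta}.\tag{18}$$

The NUT parameter thus produces a Hall effect with no magnetic field. Integrating $B'=2nF_{r0}$ gives $B_h=B-2n\mu$, where $\mu=\int_{r_h}^\infty F_{r0}\,dr$. The carriers respond to the sum of a Lorentz force and a Coriolis force, and $\sigma_H$ vanishes when $B=2n\mu$.

At large $|q|$, (12) gives

$$\Theta\simeq\frac{2c_0n}{\sqrt{|q|}},\qquad c_0=\int_0^\infty\frac{ds}{\sqrt{1+s^4}}\approx1.854 .$$

Hence the Ohmic conductivity in (18) saturates at $\Sigma_h/4c_0^2n^2$ as $|\rho|\to\infty$. With $\Theta=0$ it would grow linearly.

### 4.1 Low temperature regime

By (12), $|\Theta|\le2\arctan(|n|/r_h)$, with equality only at $q=0$. The upper sign in (3) has $r_h^2\ge n^2+k/3$, so $|\Theta|<\pi/2$ for $\rho\ne0$. On this branch $\sigma_H$ at $B=0$ has the sign of $-n$ at every non-zero density, down to $T_{min}$. On the other branch the sign is reversed at small density once $r_h<|n|$.

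### 4.2 High temperature regime

For small charges $e^{i\Theta}\simeq(r_h+in)/(r_h-in)$, and (17) becomes

$$\sigma+i\sigma_H=1+\frac{(\rho+iB)^2}{2(r_h+in)^4}+O(|q|^4).\tag{19}$$

At high temperature $r_h\simeq4\pi T/3$ on the upper branch, and

$$\sigma_H=\frac{\rho B}{r_h^4}+\frac{2n(B^2-\rho^2)}{r_h^5}+O(r_h^{-6}).$$

## 5 Hall transports at finite magnetic field

For the neutral plasma, $\rho=0$, we find

$$\sigma_H=\frac{B^2\sin\Theta\cos\Theta}{\Sigma_h^2+B^2\cos^2\Theta}.\tag{20}$$

This confirms the qualitative claim of [6] that thermal pairs carry a Hall current when $n\neq0$. The effect, however, is present in linear response, is uniform on the sphere, and is even in $B$.

The NUT contribution dominates at large $B$. At fixed $\rho$,

$$\sigma_H=\frac{2c_0n}{\sqrt{|B|}}+O(1/B),$$

which exceeds both the usual Hall term $\rho/B$ and $\sigma\simeq\Sigma_h/|B|$.

Eliminating $\Theta$ from (17) gives an exact relation between the two conductivities,

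$$\sigma^2+\sigma_H^2+1=\Big(\Lambda+\frac1\Lambda\Big)\sigma,\qquad \Lambda=\sqrt{1+\frac{\rho^2+B^2}{\Sigma_h^2}} .$$

The NUT rotation moves $(\sigma,\sigma_H)$ along this circle. The table collects the leading behaviour in three limits.

| Regime | $\sigma$ | $\sigma_H$ | $(\sigma,\sigma_H)$ with $\Theta=0$ |
|---|---|---|---|
| $B=0$, $\lvert\rho\rvert\to\infty$ | $\Sigma_h/(4c_0^2n^2)$ | $-\sqrt{\lvert\rho\rvert}/(2c_0n)$ | $(\lvert\rho\rvert/\Sigma_h,\ 0)$ |
| $B=0$, $r_h\to\infty$ | $1+\rho^2/(2r_h^4)$ | $-2n\rho^2/r_h^5$ | $(1+\rho^2/(2r_h^4),\ 0)$ |
| $\lvert B\rvert\to\infty$ | $\Sigma_h/\lvert B\rvert$ | $2c_0n/\sqrt{\lvert B\rvert}$ | $(\Sigma_h/\lvert B\rvert,\ \rho/B)$ |

## 6 Hall transports at finite electric field

At $\rho=B=0$, the null solution of [3] extends to any harmonic $E$. The field $F=E\wedge(e^0+dr/f)$ is closed and has $W=1$ and $p=0$. Its dual $G=\star E\wedge(e^0+dr/f)$ is closed as well. So $\sigma=1$ and $\sigma_H=0$ exactly.

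With charges present, the field $E_0d\phi$ leads to a nonlinear partial differential equation, because its magnitude $|E_0|/\sin\theta$ is not uniform. We turn instead to fields of uniform magnitude.

### 6.1 Uniform states

For $k=0$ take $e^i=dx^i$. For $k=1$ take

$$e^1+ie^2=e^{i(t/2n-\beta\phi)}(d\theta+i\sin\theta\,d\phi).$$

In both cases

$$de^0=2n\,e^1\wedge e^2,\qquad de^1=\frac k{2n}\,e^2\wedge e^0,\qquad de^2=\frac k{2n}\,e^0\wedge e^1 .$$

A *uniform state* is a solution whose components (4) in this frame depend only on $r$. We require it to be smooth, with $W>0$, up to and including the future horizon. We also require $q$ and $V$ to have finite limits at infinity.

For $k=0$ the boundary electric field is constant. For $k=1$ it is $SU(2)$ invariant and rotates with angular frequency $1/2|n|$. In that case $\sigma$ and $\sigma_H$ describe the response at this frequency, and $\sigma_H$ includes the phase lag.

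The equation $dF=0$ gives $B'=2nF_{r0}$, $E_2'=\frac k{2n}F_{r1}$ and $E_1'=-\frac k{2n}F_{r2}$. The equation $dG=0$ has the same form. With (7), the complete field equations are

$$q'=\frac{2n}{\Sigma}S\varepsilon q,\qquad V'=-\frac{k}{2nf}S\varepsilon V,\qquad N=DS .\tag{21}$$

There are two conserved quantities. Since $\mathrm{tr}(S\varepsilon)=0$, the Joule power $E\cdot J=-\det V$ is independent of $r$. Next, (8) gives $\mathrm{tr}(S\varepsilon\Gamma)=\nu\,q^TS\varepsilon q$, and therefore

$$\big(k|q|^2+4n^2\,\mathrm{tr}\,\Gamma\big)'=0 .\tag{22}$$

### 6.2 The nonlinear conductivities

Suppose the boundary electric field is non-zero. Then $|E(r_h)|\neq0$. For $k=0$ this holds because $V$ is constant. For $k=1$, put $S_h=S(r_h)$, so that $S_h^{-1}S\varepsilon=\varepsilon+O(f)$. The quantity $\mathrm{tr}(V^TS_h^{-1}V)$ then has a bounded logarithmic derivative near $r_h$. So $V$ does not tend to zero, and by (9) neither does $E$.

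It follows from (8) that $D<0$ at the horizon, while $D>0$ near the boundary. Hence $D$ vanishes at some $r_*>r_h$. The whole matrix $N$ vanishes there, so

$$\Gamma(r_*)=\Delta_*+\nu_*\,q_*q_*^T .\tag{23}$$

A star denotes the value at $r_*$, and we write $Q=|q_*|$. By (9), $E\cdot J>0$. At the boundary,

$$\Gamma=|E|^2\begin{pmatrix}\sigma^2+\sigma_H^2&\sigma_H\\\sigma_H&1\end{pmatrix}.$$

Combining this with (23) and the conservation laws gives the following.

**Result 2.** Every uniform state with $E\ne0$ satisfies

$$\sigma|E|^2=\Delta_*\sqrt{1+Q^2/\Sigma_*^2}\,.\tag{24}$$

For $k=0$,

$$|E|^2=\Delta_*\Big(1+\frac{B_*^2}{\Sigma_*^2}\Big),\qquad \sigma=\frac{\Sigma_*\sqrt{\Sigma_*^2+Q^2}}{\Sigma_*^2+B_*^2},\qquad \sigma_H=\frac{\rho_*B_*}{\Sigma_*^2+B_*^2}.\tag{25}$$

For $k=1$,

$$\rho^2+B^2+4n^2|E|^2(1+\sigma^2+\sigma_H^2)=Q^2+4n^2\Delta_*\Big(2+\frac{Q^2}{\Sigma_*^2}\Big).\tag{26}$$

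The data $(r_*,q_*)$ are tied to the boundary data by the flow (21), which is singular at $r_*$. It remains to show that the flow can be solved with prescribed boundary data. Define

$$E_c=r_1^2+n^2,\qquad r_1=\frac{m+\sqrt{m^2+16n^6}}{4n^2},\qquad Q_c^2=\inf_{r\geq r_h,\ \nu'<0}\frac{\Delta'}{|\nu'|}\qquad(k=0),$$

$$Q_1^2=\frac34\inf_{r\ge r_h}\frac{\Delta'}{|\nu'|+|c|},\qquad c=\frac1\Sigma\Big(2n\nu+\frac k{2n}\Big)\qquad(k=1).$$

Both infima are positive, since $\Delta'$ is bounded away from zero and $\nu'$ and $c$ are bounded.

**Result 3.** A uniform state with boundary data $(E,\rho,B)$ exists in each of the following cases.

1. For $k=0,1$, any $\rho,B$, and sufficiently small $|E|$. The state is unique among those with $(r_*,q_*)$ near $(r_h,q_h)$. Its conductivities are convergent power series in $|E|^2$, and for $k=0$ the constant terms are (17).
2. For $k=0$, for all $\rho,B$ if $|E|\le E_c$, and for all $E$ if $\rho^2+B^2<Q_c^2$.
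3. For $k=1$, for all $E$ if $\sqrt{\rho^2+B^2}\le Q_1/121$.

The proof is in Appendices A and B. For $|n|\ll r_h$ one has $E_c\simeq r_h^6/16n^4$, far above the thermal scale $r_h^2$.

### 6.3 Closed forms at arbitrary electric field

**Small charges.** At $q=0$ the state has $S=1$ and $\Gamma=\Delta_*=|E|^2$. The map $(r_*,q_*)\mapsto(|E|^2,\rho+iB)$ is analytic and locally invertible there. So we may expand in $q$, and $\Gamma$ is even in $q$. To first order,

$$q(r)=(\rho+iB)\,\frac{r-in}{r+in}.$$

Represent the traceless part of a symmetric matrix $X$ by $\hat X=\frac12(X_{11}-X_{22})+iX_{12}$. Put

$$h=\frac{(\rho+iB)^2}{2(r+in)^4},\qquad \gamma=\frac{\hat\Gamma}{|E|^2}.$$

At second order, (8) gives $(\Delta-|E|^2)\hat S=\Delta h-|E|^2\gamma$. Equation (21) gives $\hat\Gamma'=\frac{ik\Sigma}{n}(\hat S-h)$. Therefore

$$\gamma'=-\frac{ik\Sigma}{n(\Delta-|E|^2)}\,(\gamma-h),\qquad \gamma(r_*)=h(r_*).$$

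At the boundary $\gamma=\sigma-1+i\sigma_H$ to this order. Integrating,

$$\sigma+i\sigma_H=1+2(\rho+iB)^2\int_{r_*}^\infty\frac{e^{-ik\tau(r)/n}}{(r+in)^5}\,dr+O(|q|^4),\qquad \tau(r)=\int_r^\infty\frac{\Sigma\,ds}{\Delta-|E|^2},\tag{27}$$

where $\Delta(r_*)=|E|^2$. This holds for every $E$. For $k=0$ it is (19) with $r_h$ replaced by $r_*$.

**Small NUT parameter.** Take $k=0$ and arbitrary $E,\rho,B$. At first order in $n$, equation (32) below integrates to

$$q_*=(\rho+iB)e^{-i\Theta_E}+O(n^2),\qquad \Theta_E=2n\int_{r_*}^\infty\frac{dr}{r^2}\Big[1+(\rho^2+B^2)\frac{\nu-\nu_*}{\Delta-\Delta_*}\Big]^{-1/2}.\tag{28}$$

The integral is evaluated with the $n=0$ values of $\Delta$, $\nu$ and $r_*$. Inserting $q_*$ into (25) gives both conductivities.

## 7 Conclusion and future directions

The NUT parameter affects probe brane transport through a radial duality rotation. The exact linear DC conductivities (17) show a Hall effect at zero magnetic field, a saturating Ohmic conductivity at large density, and a $|B|^{-1/2}$ Hall tail. None of these depends on the Misner string. For uniform fields, (24)–(26) hold to all orders in $E$, and the states exist in the ranges of Result 3.

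Three questions remain open.

- We have not solved the charged nonlinear problem for the non-uniform DC field $E_0d\phi$ on the sphere. Our finite-field results for charged states concern uniform fields.
- We have not proved existence outside the ranges of Result 3, or uniqueness at strong fields.
- We have solved a stationary boundary value problem and make no claim about stability. These backgrounds contain closed timelike curves, so that question needs a separate formulation.

## Appendix A: Solutions through the effective horizon

**Reduced system.** Write $\{X\}=S\varepsilon X-X\varepsilon S$, and note that $\{S\}=0$. Equation (21) gives $\Gamma'=-\frac k{2nf}\{\Gamma\}$. Eliminating $\Gamma$ by (8), we obtain

$$q'=\frac{2n}{\Sigma}S\varepsilon q,\qquad N'=M+\{C\},\qquad M=\Delta'+\nu'qq^T,\qquad C=\frac{k\Sigma}{2n}+c\,qq^T .\tag{29}$$

Here $c=(2n\nu+k/2n)/\Sigma$ for both values of $k$. The system is regular at $r_h$ and covariant under constant rotations of $q$. Also $\det C\ge0$. Since $\det S=1$, we have $\mathrm{tr}(S^{-1}S')=0$, and so

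$$D'=\tfrac12\,\mathrm{tr}(S^{-1}M).\tag{30}$$

**Lemma.** Let $r_*\geq r_h$ and $q_*$ be such that $M(r_*)>0$. Then (29) has exactly one local solution with $q(r_*)=q_*$, $N(r_*)=0$ and $S$ continuous and positive. It is analytic in $r$, $r_*$ and $q_*$.

*Proof.* Put $s=r-r_*$, $N=s\mathcal S$ and $q=q_*+s\eta$. By (30), $\mathcal S$ must be continuous and positive. Hence $S=\mathcal S/\delta$ with $\delta=\sqrt{\det\mathcal S}$. The equations become

$$s\mathcal S'=-\mathcal S+M+\{C\},\qquad s\eta'=-\eta+\frac{2n}\Sigma S\varepsilon q .\tag{31}$$

Both right-hand sides must vanish at $s=0$. Define $\mathcal KX=X\varepsilon C-C\varepsilon X$. This operator generates $X\mapsto gXg^T$ with $g=e^{-\tau C\varepsilon}\in SL(2,\mathbb R)$. Since $(C\varepsilon)^2=-\det C\le0$, the matrix $g$ grows at most linearly in $\tau$.

The first condition at $s=0$ is $(\delta-\mathcal K)S=M$, whose solution is

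$$S=\int_0^\infty e^{-\delta\tau}\,gMg^T\,d\tau .$$

This matrix is positive and decreases strictly to zero as $\delta$ grows. Concavity of $\sqrt{\det}$ gives $\det S\ge\det M/\delta^2$. So exactly one $\delta>0$ has $\det S=1$. The second condition then fixes $\eta(0)$.

The Jacobian $L$ of the right-hand side of (31) at $s=0$ is block triangular. Its diagonal blocks are $-1$ and $-1+\mathcal K\Pi/\delta$. Here $\Pi$ is the projection orthogonal to $S$ with respect to the Lorentzian quadratic form $\det$ on symmetric matrices. This form is definite on the range of $\Pi$, and $\mathcal K$ is skew with respect to it. So $\mathcal K\Pi$ has purely imaginary spectrum, and every eigenvalue of $L$ has real part $-1$. In particular, the initial values depend analytically on $(r_*,q_*)$.

Let $y$ be the deviation of $(\mathcal S,\eta)$ from its initial value. Then $sy'=Ly+R(s,y)$, with $R=O(|s|+|y|^2)$ and $\partial_yR=O(|s|+|y|)$. A bounded function solves this equation if and only if

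$$y(s)=\int_0^1\tau^{-L-1}R(\tau s,y(\tau s))\,d\tau .$$

The kernel is integrable. For small $|s|$ the map is a contraction on a small ball of continuous functions. It is also a contraction on a small ball of functions holomorphic in $s$ and the parameters. This proves the lemma. ∎

**Reconstruction of the fields.** Suppose $r_*>r_h$, and suppose the solution extends to all $r\ge r_h$ with $D\neq0$ for $r\ne r_*$. Define $\Gamma=\Delta+\nu qq^T-N$. By (29), $\Gamma'=-\frac k{2nf}\{\Gamma\}$.

Choose $V(r_*)$ with $VV^T=\Gamma$ and $\det V<0$, and evolve it by (21). Then $VV^T=\Gamma$ everywhere. By the converse in Section 2.2, we have a solution of the DBI equations. The remaining freedom in $V$ is a rotation, which fixes the direction of $E$.

Near $r_h$ we have $D<0$ and $N=-\Gamma+O(f)$. Hence $S=\Gamma/|\det V|+fZ$ with $Z$ analytic. Since $\det V<0$,

$$S\varepsilon V=-V\varepsilon+fZ\varepsilon V .$$

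The radial components $(G_{ri},F_{ri})$ are the columns of $-S\varepsilon V/f$. The columns of $V\varepsilon$ are $-((\star J)_i,E_i)$. So the singular terms are exactly those required in Section 2.2.

Finally, put $V=\tilde V e^{k\varepsilon\bar r/2n}$. Then $\tilde V'=-\frac k{2n}Z\varepsilon\tilde V$, which is regular at $r_h$. The exponential replaces $t$ by $t+\bar r$ in the frame $e^1+ie^2$. The solution is therefore smooth on the future horizon.

**The boundary map.** In the variables $(q,\Gamma)$ and $z=1/r$, the system is analytic at $z=0$, because $N/\Delta\to1$. For solutions with finite limits at infinity, these limits therefore depend analytically on $(r_*,q_*)$. By rotational covariance,

$$q(\infty)=w(r_*,Q)\,q_* .$$

The complex number $w$ is the first column of the fundamental matrix of the $q$ equation for $q_*=(Q,0)$. It is continuous, including at $Q=0$.

## Appendix B: Proof of Result 3

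### B.1 Small electric field

At $r_*=r_h$ we have $\nu'>0$, so $M>0$ for every $q_*$. By uniqueness, the solution of the lemma is the equilibrium state, which is global and has $\Gamma=0$. By continuous dependence, the solutions with nearby $(r_*,q_*)$ are also global.

Write $\Gamma(\infty)=(r_*-r_h)\Gamma_1$, with $\Gamma_1$ analytic. For $r_*>r_h$ the matrix $\Gamma(\infty)$ is positive. Its determinant is $\Delta_*^2(1+Q^2/\Sigma_*^2)$, which vanishes to exactly second order at $r_*=r_h$. Hence $\Gamma_1$ is positive definite there.

At $r_*=r_h$, the map $q_*\mapsto q_*e^{i\Theta}$ has unit Jacobian. Also $|E|^2=(r_*-r_h)(\Gamma_1)_{22}$. So $(r_*,q_*)\mapsto(|E|^2,q(\infty))$ has an analytic local inverse. The conductivities

$$\sigma=\frac{\sqrt{\det\Gamma_1}}{(\Gamma_1)_{22}},\qquad \sigma_H=\frac{(\Gamma_1)_{12}}{(\Gamma_1)_{22}}$$

are then analytic in $|E|^2$. For $k=0$, (25) tends to (17). This proves part 1.

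### B.2 The planar horizon

Here $\Gamma$ is constant. Rotate so that $q_*=(Q,0)$. Write $q=(x,y)$, $K=\Delta-\Delta_*$ and $\kappa=\nu_*Q^2$. Then $\Delta-\Gamma=\mathrm{diag}(K-\kappa,K)$, and

$$x'=-\frac{2n(K-\kappa)}{\Sigma D}\,y,\qquad y'=\frac{2nK}{\Sigma D}\,x .\tag{32}$$

Define $U=x^2+(1-\kappa/K)y^2$. Since $y=O(r-r_*)$, we have $U(r_*)=Q^2$. From (32) and (8),

$$U'=\frac{\kappa\,\Delta'\,y^2}{K^2}\ge0,\qquad D^2=K(K-\kappa+\nu U).$$

So $U-Q^2$ is zero or has the sign of $K$. On both sides of $r_*$,

$$D^2\ge K\left[K+(\nu-\nu_*)Q^2\right].\tag{33}$$

We claim that $M(r_*)>0$, and that the right side of (33) is positive for $r\neq r_*$, in two situations.

- If $Q<Q_c$, then $\Delta+\nu Q^2$ has positive derivative, and both claims follow.
- Suppose $r_*\le r_1$, where $r_1$ is the unique positive root of $\nu=1$. From (2),
$$r\nu'=3-\nu\,\frac{3r^2-n^2}{\Sigma},$$
which is positive when $0\le\nu\le1$. So $\nu$ increases on $[r_h,r_1]$ and exceeds $1$ afterwards. Then $\nu-\nu_*$ has the sign of $K$, and both claims follow again.

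In either situation, (33) bounds the coefficients of (32) away from $r_*$, and they are $O(r^{-2})$ at infinity. The solution is therefore global and has a finite limit. Moreover $|q(\infty)|^2=U(\infty)\ge Q^2$, so $|w|\ge1$.

Now fix $E$ and $q_\infty=\rho+iB$ as in part 2. For $q_*$ in the disc $|q_*|\le|q_\infty|$, consider the equation

$$\Delta_*+\nu_*B_*^2=|E|^2 .$$

If $|q_\infty|<Q_c$, its left side increases strictly from $0$ to infinity on $[r_h,\infty)$. If $|E|\le E_c$, it increases strictly on $[r_h,r_1]$ from $0$ to at least $\Delta(r_1)=E_c^2$. In either case there is a continuous root $r_*(q_*)$ in the allowed range.

Since $|w|\ge1$, the continuous map

$$q_*\mapsto\frac{q_\infty}{w(r_*(q_*),|q_*|)}$$

sends the disc into itself. By Brouwer's theorem it has a fixed point, which gives the required state. This proves part 2.

### B.3 The spherical horizon

Let $e^{\pm\lambda}$ be the eigenvalues of $S$, with $\lambda\geq0$. For some angle $\varphi$,

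$$q^TS^{-1}q=|q|^2(\cosh\lambda+\sinh\lambda\cos\varphi),\qquad |q^TS\varepsilon q|\le|q|^2\sinh\lambda .$$

Take the trace of $DS'=M+\{C\}-D'S$ and use (30). This gives

$$D(\cosh\lambda)'\le-\sinh\lambda\left[\Delta'\sinh\lambda-|q|^2\Big(\tfrac12|\nu'|e^\lambda+|c|\Big)\right].\tag{34}$$

For $\lambda\ge\ln2$, both $\frac12e^\lambda$ and $1$ are at most $\frac43\sinh\lambda$. So the right side of (34) is negative whenever $|q|<Q_1$ and $\lambda\ge\ln2$. The bound $|q|<Q_1$ also gives $M\ge\Delta'/4$, and hence $D'\ge\Delta'/4$.

Take any $r_*\ge r_h$ and $Q\le Q_1/11$. At $r_*$ the left side of (34) is zero, so $\lambda<\ln2$ there. As long as $|q|<Q_1$, the function $D$ has the sign of $r-r_*$. Then (34) prevents $\lambda$ from reaching $\ln2$ in either direction. Consequently

$$\big|(\ln|q|)'\big|\le\frac34\cdot\frac{2|n|}{\Sigma}.$$

Since $\int_{r_h}^\infty2|n|\,dr/\Sigma<\pi$, the modulus $|q|$ changes by a factor less than $e^{3\pi/4}<11$. It therefore never reaches $Q_1$.

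Thus $S$ and $q$ stay bounded and $D$ has no other zero, so the solution is global. The coefficients in (21) are integrable at infinity, so the boundary limits exist. Also $|w|\ge1/11$.

At $r_*=r_h$ we have $\Gamma(\infty)=0$. For large $r_*$, the two conservation laws give

$$\Gamma_{22}(\infty)\ge\frac{\det\Gamma}{\mathrm{tr}\,\Gamma(\infty)}\ge\frac{\Delta_*^2}{2\Delta_*+O(1)},$$

uniformly in $Q\le Q_1/11$. Given $E\neq0$, choose $r_2$ such that $\Gamma_{22}(\infty)>|E|^2$ whenever $r_*=r_2$.

On $[r_h,r_2]\times\{|q_*|\le Q_1/11\}$, consider the map

$$(r_*,q_*)\mapsto\Big(\mathcal P\big[r_*+|E|^2-\Gamma_{22}(\infty)\big],\ \frac{q_\infty}{w}\Big),$$

where $\mathcal P$ is the nearest-point projection onto $[r_h,r_2]$. For $|q_\infty|\le Q_1/121$ this is a continuous self-map, so it has a fixed point. The fixed point cannot have $r_*=r_h$ or $r_*=r_2$. Hence $\Gamma_{22}(\infty)=|E|^2$ and $q(\infty)=q_\infty$. This proves part 3. ∎
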